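# A short proof of the local limit theorem for Brownian motion on metric trees, for arbitrary edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong proved that $t^{3/2}e^{\lambda_0t}p(t,x,y)$ converges for the heat kernel of a metric tree with a geometric group action, provided that the length spectrum is dense and Diophantine. We give a short, self-contained proof based on a finite system of equations. It needs no condition on the edge lengths and no properness of the action, and it gives a full asymptotic expansion.

## 1. Introduction

Let $T$ be a locally finite metric tree in which every vertex has degree at least 3. Let $W$ be the space of real continuous functions on $T$ that are absolutely continuous on each edge and satisfy
$$\|f\|_W^2=\int_T(f^2+f'^2)<\infty .$$
Let $H=-\Delta$ be the self-adjoint operator on $L^2(T)$ given by the form $\int_T f'h'$ on $W$, and let $\lambda_0\ge0$ be the bottom of its spectrum. The heat kernel $p(t,x,y)$ is the continuous kernel of $e^{-tH}$. It is the transition density of Brownian motion on $T$, so $p\ge 0$.

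**Theorem.** *Suppose that a group $\Gamma$ of isometries of $T$ has finitely many orbits of edges. Then there is a continuous, strictly positive function $C$ on $T\times T$ such that*
$$\lim_{t\to\infty}t^{3/2}e^{\lambda_0t}p(t,x,y)=C(x,y).$$
*More precisely, there are continuous functions $C_0=C,C_1,C_2,\dots$ such that for every $n\ge1$, uniformly on compact subsets of $T\times T$,*
$$e^{\lambda_0t}p(t,x,y)=\sum_{j<n}C_j(x,y)\,t^{-3/2-j}+O(t^{-3/2-n})\qquad(t\to\infty).$$

### Previous results

Hong [Ho] proved the existence of the limit when $\Gamma$ acts properly and cocompactly and its length spectrum is dense and Diophantine. To my knowledge this is the only earlier proof. It adapts the work of Ledrappier and Lim [LL] on negatively curved manifolds, which builds on [GL, Go]. It uses uniform Ancona inequalities [HL], Patterson–Sullivan and Gibbs measures, symbolic coding, Dolgopyat's rapid mixing [Do], and a Tauberian theorem.

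The Theorem contains Hong's. A compact set meets only finitely many edges, so a cocompact action has finitely many orbits of edges. The form domain in [Ho] is the closure of the continuous, edgewise smooth, compactly supported functions. It equals $W$, as one sees by cutting off and then smoothing on each edge.

For random walks on discrete trees there is an older method, due to Aomoto [Ao], Gerl and Woess [GW], Lalley [La], and Nagnibeda and Woess [NW]. One writes a finite algebraic system for the Green function and shows that its solution has a square-root singularity. Chevalier [Ch] obtained full expansions in this way. Recent work on the corresponding systems for periodic Jacobi matrices includes [HSX, Wa].

I follow this older strategy. The discrete theorems do not apply directly, because here the coefficients depend transcendentally on the spectral parameter, in a different way for each edge length. The identities in Section 2 are known for quantum graphs [Ex, ASW, AISW], and I reprove them.

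### What is new

The Theorem drops the density, Diophantine and properness hypotheses, and adds the expansion. The proof uses no boundary theory, no dynamics and no Tauberian theorem. Two short arguments, both based on the symmetry of the Green function, also simplify the discrete method.

- Finiteness of the Green function at $\lambda_0$, which [Ho] takes from [HL], follows by counting paths (Lemma 1).
- The usual irreducibility of the system is neither assumed nor proved. A descent argument replaces it (Lemma 3).

Besides the spectral theorem and the analytic implicit function theorem, we use two textbook facts.

**Perron–Frobenius.** Every square matrix with nonnegative entries has nonzero nonnegative left and right eigenvectors whose eigenvalue is its spectral radius.

**Stieltjes inversion.** Let $\nu$ be a real measure with $\int(1+|E|)^{-1}d|\nu|<\infty$, and let $S(z)=\int(E-z)^{-1}d\nu(E)$. If $S$ extends continuously from the upper half-plane to an open real interval, then $d\nu=\pi^{-1}\operatorname{Im}S(E+i0)\,dE$ on that interval.

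## 2. The Green function

The letters $u,v,w$ denote vertices, and $x,y$ denote arbitrary points of $T$. We write $u\sim v$ for adjacent vertices and $\ell_{uv}$ for the length of the edge between them. Lengths and degrees take finitely many values.

### 2.1. Spectral representation

The Sobolev inequality on each edge gives a constant $K$ such that
$$\sup_T f^2+\sum_v f(v)^2\le K\|f\|_W^2\qquad(f\in W).\tag{1}$$
Hence there is $h_x\in W$ with $f(x)=\langle f,h_x\rangle_W$ for all $f\in W$. The $h_x$ span a dense subspace of $W$, and so of $L^2$. They depend continuously on $x$, since $|f(x)-f(y)|\le d(x,y)^{1/2}\|f\|_W$.

Let $P$ be the spectral resolution of $H$, and define real measures on $[\lambda_0,\infty)$ by
$$\nu_{xy}(dE)=(1+E)^2\langle P(dE)h_x,h_y\rangle_{L^2}.$$
By Cauchy–Schwarz, $\int(1+E)^{-1}d|\nu_{xy}|\le\|h_x\|_W\|h_y\|_W\le K$.

If $(1+E)\varphi(E)$ is bounded on the spectrum, then for $f\in L^2$,
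$$(\varphi(H)f)(x)=\langle\varphi(H)f,h_x\rangle_W=\langle f,(1+H)\varphi(H)h_x\rangle_{L^2}.$$
So $\varphi(H)$ has the continuous symmetric kernel $\langle(1+H)\varphi(H)h_x,h_y\rangle_W=\int\varphi\,d\nu_{xy}$. In particular, the heat kernel and the Green function are
$$p(t,x,y)=\int e^{-tE}\,d\nu_{xy}(E),\qquad G_z(x,y)=\int\frac{d\nu_{xy}(E)}{E-z}\quad\bigl(z\in\mathbb C\setminus[\lambda_0,\infty)\bigr).\tag{2}$$

Put $Q_\lambda(f,h)=\int_T(f'h'-\lambda fh)$. For $\lambda<\lambda_0$ this form is positive definite on $W$. The function $G_\lambda(x,\cdot)=(1+H)(H-\lambda)^{-1}h_x$ is then the unique element of $W$ with
$$Q_\lambda(G_\lambda(x,\cdot),f)=f(x)\qquad(f\in W).\tag{3}$$
Thus $G_\lambda$ is $\Gamma$-invariant, $G_\lambda(x,x)>0$, and by (1),
$$\sum_vG_\lambda(u,v)^2<\infty\qquad(\lambda<\lambda_0).\tag{4}$$
By (2), $G_\lambda=\int_0^\infty e^{\lambda t}p\,dt$, so $G_\lambda$ is nonnegative and nondecreasing in $\lambda$.

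### 2.2. Reduction to the vertices

Let $\Lambda=(\pi/\max\ell_{uv})^2$, let $\lambda<\Lambda$, and write $k=\sqrt\lambda$. Set
$$a_{uv}=\frac{k}{\sin k\ell_{uv}},\qquad b_v=\sum_{w\sim v}k\cot k\ell_{vw}.$$
Define $\phi_v\in W$ by
$$\phi_v(x)=\frac{\sin (k\,d(x,w))}{\sin k\ell_{vw}}\quad\text{on each edge }[v,w],$$
and $\phi_v=0$ elsewhere. If $x\le y$ lie on one edge, identified with $[0,\ell]$, put
$$D_\lambda(x,y)=D_\lambda(y,x)=\frac{\sin kx\,\sin k(\ell-y)}{k\sin k\ell}.$$
Put $D_\lambda(x,y)=0$ if $x,y$ lie on no common edge.

These expressions are even in $k$ and holomorphic in $\lambda$ for $\operatorname{Re}\lambda<\Lambda$. For real $\lambda<\Lambda$ we have $a_{uv}>0$, $\phi_v\ge0$ and $\sum_v\phi_v>0$. Moreover,
$$\frac{da_{uv}}{d\lambda}>0,\qquad\frac{db_v}{d\lambda}<0\qquad(0\le\lambda<\Lambda).\tag{5}$$
For $\lambda>0$ this follows from $\sin\theta>\theta\cos\theta$ and $\sin\theta\cos\theta<\theta$ on $(0,\pi)$. At $\lambda=0$ the derivatives are $\ell_{uv}/6$ and $-\sum_w\ell_{vw}/3$.

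Integration by parts gives, for $f\in W$,
$$Q_\lambda(\phi_v,f)=b_vf(v)-\sum_{w\sim v}a_{vw}f(w),\qquad Q_\lambda(D_\lambda(x,\cdot),f)=f(x)-\sum_u\phi_u(x)f(u).\tag{6}$$
If $v$ is an endpoint of a longest edge, then $Q_\lambda(\phi_v,\phi_v)=b_v\to-\infty$ as $\lambda\uparrow\Lambda$. Therefore
$$\lambda_0<\Lambda .$$

Now let $\lambda<\lambda_0$. By (3), the first identity in (6) gives
$$b_vG_\lambda(u,v)-\sum_{w\sim v}a_{vw}G_\lambda(u,w)=\mathbf 1_{u=v}.\tag{7}$$
The second gives $G_\lambda(x,\cdot)=D_\lambda(x,\cdot)+\sum_u\phi_u(x)G_\lambda(u,\cdot)$. Applying this in both variables, we get
$$G_\lambda(x,y)=D_\lambda(x,y)+\sum_{u,v}\phi_u(x)\phi_v(y)G_\lambda(u,v).\tag{8}$$
The sum has at most four nonzero terms.

### 2.3. The recursion

For $\lambda<\lambda_0$ and $u\sim v$, put
$$g_u=G_\lambda(u,u),\qquad\zeta_{uv}=\frac{G_\lambda(u,v)}{g_u},\qquad m_{uv}=a_{uv}\zeta_{uv},\qquad\tau_{uv}=\zeta_{uv}\zeta_{vu}.$$
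For fixed $\lambda$, each of these takes finitely many values, by $\Gamma$-invariance. Along any path $u_0,\dots,u_n$ without backtracking,
$$G_\lambda(u_0,u_n)=g_{u_0}\prod_{i=1}^n\zeta_{u_{i-1}u_i}.\tag{9}$$

To see this, let $v=u_{n-1}$ and let $U$ be the component of $T\setminus\{v\}$ containing $u_n$. The function
$$f=G_\lambda(u_0,\cdot)-G_\lambda(u_0,v)\,G_\lambda(v,\cdot)/g_v$$
vanishes at $v$. So $f\mathbf 1_U$ lies in $W$ and vanishes at $u_0$ and $v$. By (3), $Q_\lambda(f\mathbf 1_U,f\mathbf 1_U)=Q_\lambda(f,f\mathbf 1_U)=0$. Hence $f(u_n)=0$, and (9) follows by induction.

Insert (9) into (7), first with $u=v$ and then with $u\sim v$:
$$\frac1{g_v}=b_v-\sum_{w\sim v}m_{vw},\qquad\zeta_{uv}\Bigl(b_v-\sum_{w\sim v,\ w\ne u}m_{vw}\Bigr)=a_{uv}.\tag{10}$$
The second equation shows that $\zeta_{uv}>0$. Together the two equations give
$$\frac{a_{uv}}{b_v}\le\zeta_{uv}\le\frac{b_u}{a_{uv}},\qquad 1-\tau_{uv}=\frac{\zeta_{uv}}{a_{uv}\,g_v}.\tag{11}$$

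## 3. The bottom of the spectrum

**Lemma 1.** *As $\lambda\uparrow\lambda_0$, all $g_u$ and $\zeta_{uv}$ have finite positive limits. In the limit, $\tau_{uv}<1$ for every edge.*

*Proof.* Since $\lambda_0<\Lambda$, the inequalities in (11) keep the $\zeta_{uv}$ bounded away from $0$ and $\infty$ as $\lambda\uparrow\lambda_0$. The same then holds for $g_u/g_v=\zeta_{vu}/\zeta_{uv}$, where $u\sim v$. The quotient graph is finite and connected, so $\max g/\min g$ stays bounded.

Reading (9) in both directions gives
$$G_\lambda(u_0,u_n)^2=g_{u_0}g_{u_n}\prod_{i=1}^n\tau_{u_{i-1}u_i}.$$
At least $2^n$ vertices lie $n$ edges away from $u_0$. If every $\tau_{uv}$ were at least $1/2$, the sum (4) would diverge. So for each $\lambda<\lambda_0$ some edge has $\tau_{uv}<1/2$, and for that edge (11) gives $g_v<2\zeta_{uv}/a_{uv}$. Thus $\min g$ stays bounded, and hence so does $\max g$.

Since $G_\lambda$ is monotone in $\lambda$, the limits exist and are finite and positive. The identity in (11) then gives $\tau_{uv}<1$ in the limit. ∎

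We define $G_{\lambda_0}(u,v)$ by passing to the limit in (9).

Identify the $\Gamma$-invariant functions on oriented edges with $\mathbb R^N$, where $N$ is the number of orbits. By (10), the vector $m(\lambda)=(m_{uv})$ solves the finite system
$$m=\Phi(\lambda,m),\qquad\Phi_{uv}(\lambda,m)=\frac{a_{uv}(\lambda)^2}{b_v(\lambda)-\sum_{w\sim v,\ w\ne u}m_{vw}}.\tag{12}$$
It tends to a strictly positive vector $m^0$ as $\lambda\uparrow\lambda_0$.

This vector determines the whole Green function. Indeed, (9) and (10) give
$$G_\lambda(u_0,u_n)=\Bigl(b_{u_0}-\sum_{w\sim u_0}m_{u_0w}\Bigr)^{-1}\prod_{i=1}^n\frac{m_{u_{i-1}u_i}}{a_{u_{i-1}u_i}}.\tag{13}$$
Substituting (13) into (8) defines explicit functions $\mathcal G_{xy}(\lambda,m)$ such that
$$G_\lambda(x,y)=\mathcal G_{xy}(\lambda,m(\lambda))\qquad(\lambda<\lambda_0).$$

Only finitely many distinct factors occur in the denominators of (12) and (13). By Lemma 1 and (10), all are positive at $(\lambda_0,m^0)$. Hence $\Phi$ and all the $\mathcal G_{xy}$ are holomorphic on one complex neighbourhood of $(\lambda_0,m^0)$, independent of $x,y$. They are real at real points, and $\mathcal G$ is jointly continuous in $(x,y,\lambda,m)$.

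The Jacobian $A_\lambda=\partial_m\Phi(\lambda,m(\lambda))$ is the nonnegative $N\times N$ matrix given by
$$(A_\lambda r)_{uv}=\zeta_{uv}^2\sum_{w\sim v,\ w\ne u}r_{vw}.$$
Let $A=\partial_m\Phi(\lambda_0,m^0)$ be its limit as $\lambda\uparrow\lambda_0$.

**Lemma 2.** *The spectral radius of $A$ is $1$.*

*Proof.* Let $\lambda<\lambda_0$, and let $d_{\max}$ be the largest degree. By (9),
$$(A_\lambda^n\mathbf 1)_{uv}\le d_{\max}\,g_u^{-2}\sum_w G_\lambda(u,w)^2,$$
where $w$ runs over the vertices $n$ edges away from $u$. By (4), $A_\lambda^n\to0$. So $A_\lambda$ has spectral radius less than $1$, and $A$ has spectral radius at most $1$.

Suppose it is less than $1$. Then $I-A$ is invertible, and the implicit function theorem extends $m(\lambda)$ holomorphically across $\lambda_0$. So all the functions $G_z(x,x)$ extend holomorphically to one disc centred at $\lambda_0$, and they are real on its real diameter $J$. Stieltjes inversion gives $\nu_{xx}(J)=0$, that is, $P(J)h_x=0$, for every $x$. Hence $P(J)=0$. This is impossible, because $\lambda_0$ lies in the spectrum. ∎

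By Perron–Frobenius there are nonzero vectors $r,\omega\ge0$ with $Ar=r$ and $A^{\mathsf T}\omega=\omega$.

**Lemma 3.** *Every entry of $r$ is positive, and $\ker(I-A)=\mathbb Rr$.*

*Proof.* All quantities are taken at $\lambda_0$. Put $R_{uv}=g_ur_{uv}$. Since $g_u\zeta_{uv}=g_v\zeta_{vu}$, the equation $Ar=r$ reads
$$R_{uv}=\tau_{uv}\sum_{w\sim v,\ w\ne u}R_{vw},\qquad\text{with }0<\tau_{uv}<1 .$$
Suppose that $R_{uv}=0$. Then every neighbour $w\ne u$ of $v$ satisfies
$$R_{vw}=0,\qquad\text{and therefore}\qquad R_{wv}=\tau_{wv}R_{vu}.$$
If $R_{vu}>0$, we have found an edge with $R_{vw}=0$ and $0<R_{wv}<R_{vu}$. Repeating this step produces infinitely many distinct values of $R$, which is impossible.

So $R_{vu}=0$, and $R$ vanishes in both directions on every edge at $v$. The same argument now applies at each neighbour of $v$, and by connectedness $R=0$. This contradicts $r\neq0$.

We have shown that a nonnegative fixed vector of $A$ with a zero entry is zero. If $A\tilde r=\tilde r$, apply this to $\tilde r-cr$ with $c=\min(\tilde r_{uv}/r_{uv})$. It gives $\tilde r=cr$. ∎

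## 4. The square-root singularity

**Proposition 4.** *There are $\delta>0$ and functions $F_{xy}(s)$, holomorphic for $|s|<\delta$, real for real $s$, and jointly continuous in $(x,y,s)$, such that*
$$G_{\lambda_0-s^2}(x,y)=F_{xy}(s)\quad(0<s<\delta),\qquad F_{xy}'(0)<0 .$$

*Proof.* Let $\beta=\partial_\lambda\Phi(\lambda_0,m^0)$. All its entries are positive by (5), so $\omega\cdot\beta>0$. The differential of $\Phi(\lambda,m)-m$ at $(\lambda_0,m^0)$ is
$$(\dot\lambda,\dot m)\mapsto\dot\lambda\,\beta-(I-A)\dot m .$$
Pairing with $\omega$ shows that $\dot\lambda=0$ on its kernel. By Lemma 3 the kernel is the line spanned by $(0,r)$, so the differential has full rank $N$. By the implicit function theorem, the real solutions of (12) near $(\lambda_0,m^0)$ form an analytic curve $(\hat\lambda(\sigma),\hat m(\sigma))$. It passes through $(\lambda_0,m^0)$ at $\sigma=0$, with velocity $(0,r)$.

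From (12) and $Ar=r$ we get $\partial_m^2\Phi(\lambda_0,m^0)(r,r)=2r^2/m^0$, with the operations taken entrywise. Differentiating $\hat m=\Phi(\hat\lambda,\hat m)$ twice therefore gives
$$(I-A)\hat m''(0)=\hat\lambda''(0)\,\beta+2r^2/m^0 .$$
Pairing with $\omega$ yields
$$\hat\lambda''(0)=-\frac2{\kappa^2},\qquad\text{where}\quad\kappa=\left(\frac{\omega\cdot\beta}{\omega\cdot(r^2/m^0)}\right)^{1/2}\in(0,\infty).$$
Thus $\lambda_0-\hat\lambda(\sigma)=s^2$ for an analytic local coordinate $s=-\sigma/\kappa+O(\sigma^2)$. In this coordinate the curve is
$$(\lambda_0-s^2,M(s)),\qquad M(s)=m^0-\kappa rs+O(s^2).$$

Define $F_{xy}(s)=\mathcal G_{xy}(\lambda_0-s^2,M(s))$ for small complex $s$. If $u=u_0,\dots,u_n=v$ is the path from $u$ to $v$, logarithmic differentiation of (13) gives
$$F_{uv}'(0)=-\kappa\,G_{\lambda_0}(u,v)\left(G_{\lambda_0}(u,u)\sum_{w\sim u}r_{uw}+\sum_{i=1}^n\frac{r_{u_{i-1}u_i}}{m^0_{u_{i-1}u_i}}\right)<0.\tag{14}$$
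For arbitrary points, (8) gives
$$F_{xy}'(0)=\sum_{u,v}\phi_u(x)\phi_v(y)F_{uv}'(0)<0,\tag{15}$$
with the $\phi_u$ taken at $\lambda_0$.

It remains to identify the branch. For small $s>0$, the point $(\lambda_0-s^2,m(\lambda_0-s^2))$ lies on the curve, so $m(\lambda_0-s^2)$ is $M(s)$ or $M(-s)$. Fix a vertex $u$. By (14), the second choice would give
$$G_{\lambda_0-s^2}(u,u)=F_{uu}(-s)>F_{uu}(0)=G_{\lambda_0}(u,u),$$
contrary to monotonicity in $\lambda$. Hence $m(\lambda_0-s^2)=M(s)$. ∎

## 5. Proof of the Theorem

By Proposition 4 and the identity theorem,
$$G_z(x,y)=F_{xy}\bigl(\sqrt{\lambda_0-z}\bigr)\qquad\text{for }|z-\lambda_0|<\delta^2,\ z\notin[\lambda_0,\infty),$$
with the principal square root. The right side extends continuously from the upper half-disc to the whole real diameter, including $\lambda_0$. By Stieltjes inversion, $\nu_{xy}$ has no atom at $\lambda_0$, and at $E=\lambda_0+\xi$ with $0\le\xi<\delta^2$ it has density
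$$\pi^{-1}\operatorname{Im}F_{xy}\bigl(-i\sqrt\xi\bigr).$$

Put $\eta=\delta^2/4$. By (2) and the bound $\int(1+E)^{-1}d|\nu_{xy}|\le K$, we have for $t\ge1$
$$e^{\lambda_0t}p(t,x,y)=\frac1\pi\int_0^\eta e^{-t\xi}\operatorname{Im}F_{xy}\bigl(-i\sqrt\xi\bigr)\,d\xi+O(e^{-\eta t}).\tag{16}$$

Write $F_{xy}(s)=\sum_jc_j(x,y)s^j$. The coefficients are real. By Cauchy's formula they are continuous in $(x,y)$, and
$$\operatorname{Im}F_{xy}\bigl(-i\sqrt\xi\bigr)=\sum_{j<n}(-1)^{j+1}c_{2j+1}(x,y)\,\xi^{j+1/2}+O(\xi^{n+1/2})$$
on $[0,\eta]$, uniformly for $(x,y)$ in compact sets.

Let $\gamma_j=\int_0^\infty e^{-\xi}\xi^{j+1/2}d\xi$. Then
$$\int_0^\eta e^{-t\xi}\xi^{j+1/2}d\xi=\gamma_j\,t^{-j-3/2}+O(e^{-\eta t/2}).$$
So (16) gives the asserted expansion, with $C_j=(-1)^{j+1}\gamma_jc_{2j+1}/\pi$. Since $\gamma_0=\sqrt\pi/2$, the leading coefficient is
$$C(x,y)=-\frac{F_{xy}'(0)}{2\sqrt\pi}.$$
It is given explicitly by (14) and (15), and it is continuous and strictly positive. ∎

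**Example.** Let $T$ be the $(q+1)$-regular tree with unit edge lengths, a case excluded by the hypotheses of [Ho]. With $\Gamma$ the full isometry group we have $N=1$, and (10) reads $(q+1)\cos k=\zeta^{-1}+q\zeta$. Lemma 2 says that $q\zeta^2=1$ at $\lambda_0$, so $\cos\sqrt{\lambda_0}=2\sqrt q/(q+1)$. Taking $r=\omega=1$, one finds $\beta=(q+1)/(2q)$. For vertices at distance $n$, formula (14) then gives
$$C(u,v)=\frac{q^{1/4}}{\sqrt{8\pi(q-1)}\;\lambda_0^{3/4}}\left(1+n\,\frac{q-1}{q+1}\right)q^{-n/2}.$$
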